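\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Unit area triangles in line arrangements:\\ the exponent $11/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many triangles of unit area can $n$ lines in the plane form? Dam\'asdi, Mart\'inez-Sandoval, Nagy and Nagy proved the upper bound $O(n^{9/4+\eps})$. We improve it to $O(n^{11/5+\eps})$.

The improvement comes from a new incidence theorem for a class of four-parameter families of curves: in such a family, $O(m^{4+\eps}/k^{10}+m^{2+\eps})$ curves contain $k$ of $m$ given points. For graphs of cubic polynomials this is sharp up to the factor $m^\eps$ when $k\le m^{1/5}$.
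\end{abstract}

\section{Introduction}

The study of repeated triangle areas goes back to Oppenheim and to Erd\H{o}s and Purdy \cite{EP}, who considered triangles spanned by points. This paper is about triangles bounded by lines.

\begin{problem}[\cite{DST,DMNN}]
What is the maximum number $f(n)$ of triples, among $n$ lines in the plane, that bound a triangle of area $1$?
\end{problem}

Dumitrescu, Sharir and T\'oth \cite{DST} showed that $f(n)=\Omega(n^2)$ and $f(n)=O(n^{7/3})$. Dam\'asdi, Mart\'inez-Sandoval, Nagy and Nagy \cite{DMNN} obtained $O(n^{9/4+\eps})$, which to our knowledge was the best upper bound until now. Our main result is the following.

\begin{theorem}\label{main}
For every $\eps>0$ we have $f(n)=O(n^{11/5+\eps})$.
\end{theorem}

We derive it from an incidence theorem. A family $\F$ of real analytic functions on $[0,1]$ is called \emph{cubic-like} if it has two properties.
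\begin{enumerate}
\item[(i)] It consists of all functions $\phi_u(x)+\alpha x+\beta$, where $\alpha,\beta\in\mathbb R$, the parameter $u$ runs over a semialgebraic subset of $\mathbb R^2$, and $(u,x)\mapsto\phi_u(x)$ is semialgebraic.
\item[(ii)] There is a constant $w_0$ such that the difference $g$ of any two members satisfies $g''=wl$, where $l$ is an affine function (possibly zero) and $1\le w(x)\le w_0$.
\end{enumerate}
The polynomials of degree at most three are the basic example. We identify functions with their graphs and call them curves.

\begin{theorem}\label{rich}
Let $\F$ be cubic-like and $\eps>0$. For any $m$ points and any $k\ge4$, the number of curves of $\F$ containing at least $k$ of the points is
$$O_{\F,\eps}\left(\frac{m^{4+\eps}}{k^{10}}+m^{2+\eps}\right).$$
\end{theorem}

For comparison, the bound of \cite{DMNN} rests on the incidence theorem of Sharir and Zahl \cite{SZ}, whose leading term for four-parameter families corresponds to $m^{4+\eps}/k^8$. That theorem is proved by cutting curves into pseudo-segments. Chan and Zheng \cite{CZ} recently reduced the number of cuts for circles and parabolas by combining vertical slabs with a partition of the three-dimensional parameter space. We also combine slabs with partitions of the curves, but we make no pseudo-segments. For unit area triangles spanned by $n$ points, Raz and Sharir \cite{RS} proved the bound $O(n^{20/9})$. Point--line duality does not preserve areas, so that is a different problem.

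Several of our ingredients are classical. Random sampling is used as in Haussler and Welzl \cite{HW} and Clarkson and Shor \cite{CS}. Taylor approximation on short arcs is familiar from Bombieri and Pila \cite{BP}, and our use of crossing angles is a discrete relative of Kaufman's projection argument \cite{Ka}. The main work is to make these metric ideas apply to point sets with no spacing assumption.

Section 2 deduces Theorem \ref{main} from Theorem \ref{rich}, which is proved in Section 3. In Section 4 we discuss sharpness and the gap that remains.

\section{The number of unit area triangles}

\subsection{Reformulation as an incidence problem}

We may assume that no line is vertical, and we represent $y=ax+b$ by the point $(a,b)$. Fix two lines $(a_1,b_1)$, $(a_2,b_2)$ with $a_1\ne a_2$, and let $L$ be the affine function with $L(a_i)=b_i$. A third line $(a,b)$ passes at vertical distance $|b-L(a)|$ from their common point, and it meets the $i$th line at horizontal distance $|b-L(a)|/|a-a_i|$ from that point. Hence the three lines bound a triangle of unit area exactly when $a\ne a_1,a_2$ and
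\begin{equation}\label{area}
b=L(a)\pm\sqrt{\frac{2|(a-a_1)(a-a_2)|}{|a_1-a_2|}}.
\end{equation}
Suppose that $a$ ranges over an interval $J$ whose distance from both $a_1$ and $a_2$ is at least $|J|$. Fix the sign, map $J$ affinely onto $[0,1]$ and divide $b$ by $\pm\sqrt{2|J|}$. Then \eqref{area} becomes a curve of the family
$$\F_0=\left\{\sqrt{\frac{|(x-u)(x-v)|}{|u-v|}}+\alpha x+\beta\ :\ u\neq v,\ \ u,v\notin(-1,2),\ \ \alpha,\beta\in\mathbb R\right\}.$$

\begin{prop}\label{cubiclike}
The family $\F_0$ is cubic-like. For fixed $J$ and sign, different pairs of lines give different curves.
\end{prop}

\begin{proof}
Order $u,v$ so that $r(x)=\frac1{x-u}-\frac1{x-v}$ is positive on $[0,1]$. The second derivative of the curve is $-r^{3/2}/4$. It determines $\{u,v\}$, and then the affine part determines the two lines.

Only (ii) needs checking. Call a function tame if it has constant nonzero sign on $[0,1]$ and the ratio of any two of its values is bounded by an absolute constant. For two curves, $r$ and $\tilde r$ are tame, so $r^{3/2}-\tilde r^{3/2}$ is a tame multiple of
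$$r-\tilde r=E-F,\qquad E=\frac{u-\tilde u}{(x-u)(x-\tilde u)},\quad F=\frac{v-\tilde v}{(x-v)(x-\tilde v)}.$$
Each of $E,F$ is tame or zero. If $EF\le0$, then $E-F$ is tame or zero, and $l$ can be taken constant. Otherwise
$$E-F=\pm\log(E/F)\int_0^1|E|^s|F|^{1-s}\,ds,$$
and the integral is tame. The derivative of $\log(E/F)$ is $-(r+\tilde r)$, which is tame too. Continue $\log(E/F)$ beyond $[0,1]$ along its tangents at the endpoints, and let $x_1$ be the zero of this extension. By the mean value theorem, $\log(E/F)$ is a tame multiple of $x-x_1$.
\end{proof}

\subsection{Upper bound for $f(n)$}

\begin{cor}\label{inc}
There are $O(n^{11/5+\eps})$ incidences between $n$ points and at most $n^2$ curves of a fixed cubic-like family.
\end{cor}

\begin{proof}
Let $N_k$ curves contain at least $k$ of the points, where $10n^{1/5}\le k\le n$, and put $s=(n/k)^{1/4}$. Keep each point independently with probability $8s/k<1$. The number of points kept is binomial with mean $8s^5$. By Chebyshev's inequality, each of the $N_k$ curves keeps at least $4s$ points with probability at least $1/2$. Taking expectations in Theorem \ref{rich} gives $N_k=O(s^{10+5\eps})=O(n^{2\eps}(n/k)^{5/2})$. The poorer curves contribute at most $10n^{11/5}$ incidences. Now sum $2kN_k$ over dyadic $k$ and rename $\eps$.
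\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K$ be a large constant. Choose at most $K+1$ slopes, including the smallest and the largest, so that each open interval between consecutive ones contains the slopes of at most $n/K$ lines. By \eqref{area}, only $O(Kn^2)$ unit triangles use a chosen slope.

For any other unit triangle, let $J$ be a shortest one among the intervals containing its three slopes. If the other two intervals are at distance at least $|J|$ from $J$, the triangle is an incidence with a curve of $\F_0$. By Proposition \ref{cubiclike} and Corollary \ref{inc}, there are $O(Kn^{11/5+\eps})$ such triangles. Otherwise one of the other intervals, say $J_1$, satisfies $\dist(J,J_1)<|J|\le|J_1|$. Given $J$, there are at most three such $J_1$, namely $J$ itself and one on each side. So these triangles come from at most $3K^2$ triples of intervals, and
$$f(n)\le 3K^2f(\lfloor 3n/K\rfloor)+O(Kn^{11/5+\eps}).$$
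Choose $K$ with $3K^2(3/K)^{11/5}\le1/2$. The theorem follows by induction.
\end{proof}

\section{The number of rich curves}

In this section we prove Theorem \ref{rich}. We take a counterexample on which no subconfiguration improves. We then cut its curves into short arcs and sort these into so few boxes, each with so few points, that some box is an improvement.

The saving comes from Taylor approximation: on an arc of length $\delta$, a curve is within about $\delta^\nu$ of a $\nu$-parameter family. To use this, we must show that strips of heights $\delta^2$ and $\delta^3$ along a typical arc contain few points. Two curves crossing at an angle $\sigma$ enclose a sparse strip of height $\sigma\delta$. Large angles must occur often, since otherwise the curves through a point would behave like a two-parameter family. We apply this observation three times, in nested subfamilies, and each application supplies one factor $\delta$.

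We write $q=(x_q,y_q)$, and say that $q$ is \emph{over} a set $I$ if $x_q\in I$. The \emph{pattern} of a curve $C$ on a list of points records the signs of $C(x_q)-y_q$ in $\{+,0,-\}$. By (ii) and Rolle's theorem, two distinct curves meet at most three times. We use the following standard tools.
\begin{itemize}
\item A semialgebraic family of functions of bounded complexity with $\nu$ real parameters has $O((s+1)^\nu)$ patterns on $s$ points. A semialgebraic function of one variable of bounded complexity has $O(1)$ intervals of monotonicity. A semialgebraic map of bounded complexity has a semialgebraic section of bounded complexity over its image. See \cite{BPR,vdD}.
\item Given $m$ points and $s\ge1$, there is a nonzero polynomial of degree $O(s)$ whose zero set cuts the plane into $O(s^2)$ open cells, each containing at most $m/s^2$ of the points \cite{GK}. By B\'ezout's theorem, $O(s)$ curves of $\F$ lie in the zero set, and every other curve meets it $O(s)$ times.
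\end{itemize}

\subsection{An extremal configuration}

A \emph{configuration} consists of a set $P$ of $m$ points over $[0,1]$ and $N\ge1$ curves of $\F$, each containing $k\ge4$ points of $P$ that are \emph{marked} for it. From now on an \emph{incidence} is a curve together with one of its marked points. Clearly $N\le m^4$.

Suppose that Theorem \ref{rich} fails with $3\eps$ in place of $\eps$, where $0<\eps<1$. Consider all limits $(\xi,\kappa,\lambda)$, with $\xi\le1$, of triples $(\log_Xm,\log_Xk,\log_XN)$ along sequences of configurations and numbers $X\to\infty$. They form a compact set. Put
$$\Psi(\xi,\kappa)=3\xi-5\kappa+\sqrt{(\xi-5\kappa)^2+\eps^2}+\eps\kappa .$$
This exceeds $\max(4\xi-10\kappa,2\xi)$ by an amount between $0$ and $2\eps$, so the maximum of $\lambda-\Psi(\xi,\kappa)$ is positive. Fix a maximizer and a sequence converging to it. We have $\lambda>0$, and $\kappa>0$ because $\lambda\le4\xi$. Let $d=\partial_\xi\Psi$ and $e=-\partial_\kappa\Psi$ at the maximizer. Then
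$$2<d<4,\qquad e=5d-10-\eps .$$
Write $\gamma=d-3$ and $e_+=\max(e-1,0)$.

Let $M$ be a sufficiently large integer depending on $\eps$, and put $\theta=1/M$. Let $R=\lfloor X^r\rfloor$, where $r>0$ is sufficiently small in terms of all previous constants. Then $k,N\ge R^{100M}$ and $\log m=R^{o(1)}$. The notation $o(1)$ refers to $X\to\infty$. Terms $O(1)$ in exponents of $R$, and in inequalities between exponents, may depend on $\eps$ but \emph{not on $M$}. Other implied constants may depend on $\F$, $\eps$ and $M$.

\begin{lemma}\label{ext}
Let $0\le a,\beta\le10M$, and let $V\subseteq P$ with $|V|\le R^{-\beta}m$. At most $R^{1-d\beta+ea}N$ curves have $R^{-a}k$ or more marked points in $V$. These curves have at most $R^{2-d\beta+e_+a}Nk$ incidences with $V$.
\end{lemma}

\begin{proof}
If the first claim fails for arbitrarily large $X$, enlarge $V$ to size $\lfloor R^{-\beta}m\rfloor$ and pass to a subsequence along which $a$ and $\beta$ converge. We get a limit $(\xi-r\beta,\kappa-ra,\lambda')$ with $\lambda'\ge\lambda+r(1-d\beta+ea)$. But $\Psi$ changes by $r(-d\beta+ea)+O(r^2M^2/\eps)$, which contradicts maximality for small $r$. For the second claim, group the curves dyadically by their number of marked points in $V$.
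\end{proof}

\begin{lemma}
We have $\gamma>\eps/6$. In particular $e_+=e-1=4+5\gamma-\eps<9$.
\end{lemma}

\begin{proof}
Take a polynomial partition with $s=R^M$. Only $o(Nk)$ incidences lie on the zero set or in a cell where their curve has fewer than $R^{-M-1}k$ marked points. Applying Lemma \ref{ext} to the cells gives $0\le M(2-2d+e_+)+O(1)$. If $\gamma\le\eps/6$, then $2-2d+e_+\le-\eps/2$, which is impossible for large $M$.
\end{proof}

A \emph{$K$-grid} is a set of at most $K+1$ abscissas, including $0$ and $1$, such that at most $m/K$ points lie over each open interval between consecutive ones. We call these intervals \emph{slabs}.

\begin{lemma}\label{spread}
Fix a $K$-grid, where $K\le R^{10M}$. After deleting $O(R^2Nk/K)$ incidences, no marked point lies over the grid, and every curve has at most $K^{-1/10}k$ marked points over each slab.
\end{lemma}

\begin{proof}
At most $(K+1)N$ incidences lie over the grid. By Lemma \ref{ext}, it is enough to delete $R^2K^{-3+9/10}Nk$ incidences over each slab.
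\end{proof}

\subsection{Windows, gaps and pins}

The next lemma turns a common pattern on a random sample into a small common set of points.

\begin{lemma}\label{win}
Let $1\le\rho\le R^M$, let $\mu$ be a probability measure on $P$ whose atoms are at most $1/(6\rho)$, and let $\mathcal Q$ be a family of at most $m^2$ subsets of $P$. Let $S$ be a list of $\lceil100\rho\log m\rceil$ independent $\mu$-random points.

There is a list of at most $R^{o(1)}\rho$ intervals, called short and long \emph{windows}, which depends only on $\mu$ and $\rho$ and covers each abscissa at most $R^{o(1)}$ times. Every finite set $Y\subseteq[0,1]$ with $|Y|\ge R\rho$ can be assigned a window so that the following hold.
\begin{enumerate}
\item[(a)] A long window assigned to $Y$ lies in the convex hull of $Y$.
\item[(b)] With probability $1-o(1)$, the sample $S$ has the following property. Let $Q\in\mathcal Q$, and let $n\ge3$ pairs $(C,Y)$, with $C$ a curve of the configuration, have the same window $W$. If $W$ is long, assume that the curves are distinct and have the same pattern on the points of $S\cap Q$ over $W$. Then we can select at least $n/100$ of the pairs and an interval $I\subseteq W$ such that $|Y\cap I|\ge R^{-o(1)}|Y|$ for each selected pair, and the points of $Q$ over $I$ lying on or between the selected curves have measure at most $1/\rho$.
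\end{enumerate}
\end{lemma}

\begin{proof}
Let $b=\lceil\log R\rceil$. Build a tree of open intervals with root $(0,1)$ in which a node at depth $u$ carries measure at most $b^{-u}$, and is split into at most $b$ children by removing fewer than $b$ abscissas. Stop at the first depth $u_0$ with $b^{u_0}\ge\rho$. The leaves are the short windows. For every ten children of a common node, list their convex hull as a long window. The bounds on the number and overlap of the windows follow.

Given $Y$, ignore the $O(b\rho)$ removed abscissas. Start at the root, and descend as long as some child contains at least $1/24$ of the elements of $Y$ in the current node. We retain a fraction at least $24^{-u_0}=R^{-o(1)}$. If we reach a leaf, assign it to $Y$. Otherwise at least twelve children contain at least $1/(2b)$ of the current elements each. Take twelve of them, drop the two outermost, and assign the window of the other ten. This gives (a).

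There are $O(m^{12})$ choices of two distinct curves, a set $Q$, and the part of $P$ over an interval. By a union bound, with probability $1-o(1)$ the sample contains a point of $Q$ in this part at which the two curves have different signs, whenever such points have measure at least $1/(2\rho)$. The signs differ at all points on or between the two curves, except for at most three common points. So equal patterns imply that the points of $Q$ over $W$ on or between the two curves have measure at most $1/\rho$.

For a short window, take $I=W$ and all pairs. For a long window, any three of the curves have at most nine intersection points. So they are disjoint over one of the ten children, and there one of them lies between the other two. By averaging, some two curves enclose at least $\binom n3/(10\binom n2)\ge n/100$ curves over one child $I$. Select these.
\end{proof}

A finite set $\Gamma$ of curves cuts each vertical line into open \emph{gaps}. Let $h(q)\in[0,\infty]$ be the length of the gap containing $q$, with $h(q)=0$ if $q$ lies on a curve of $\Gamma$. Given a sample $S$ as above, call a curve \emph{clean} if it is not in $\Gamma$ and avoids the gaps of all points of $S$.

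We always form $\Gamma$ from $\rho^2$ independent uniform members of a family $Z$, where $\rho\ge R$ and $|Z|\ge R\rho^2$. One more random member meets the gap of a fixed point $q$ only if it is strictly closest to $q$ on its side. By symmetry this has probability at most $2/\rho^2$. Hence
\begin{equation}\label{clean}
\text{with probability $1-o(1)$, all but $R^{-1/2}|Z|$ curves of $Z$ are clean.}
\end{equation}

Next suppose that we are given $n_p$ incidences at a point $p$, each with a \emph{tolerance} $\sigma(C,p)\in[0,\infty]$. A \emph{pin} is a point $(x,y)$ with $x\in[0,1]\setminus\{x_p\}$. It \emph{captures} $(C,p)$ if
$$|C(x)-y|\le\sigma(C,p)\,|x-x_p|.$$
The \emph{pin procedure} repeatedly chooses a pin that captures more than $R^{-\theta}n_p$ incidences not yet captured, for as long as this is possible. It uses at most $R^\theta$ pins. The incidences left over are called \emph{free}. No pin whatever captures more than $R^{-\theta}n_p$ free incidences.

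\begin{lemma}\label{pin}
Fix $p$ and $S'\subseteq S$. Consider the clean curves $C$ for which $(C,p)$ is captured in the procedure and $3\sigma(C,p)|x_s-x_p|\le h(s)$ for all $s\in S'$. They have $O(R^\theta(|S'|+1)^2)$ patterns on $S'$.
\end{lemma}

\begin{proof}
Fix one of the pins used. If it captures $(C,p)$, add a multiple of $x-x_p$ to $C$ to obtain a curve $\tilde C$ through $p$ and the pin. By (i), these curves $\tilde C$ lie in a two-parameter family. Also $|C(x_s)-\tilde C(x_s)|\le h(s)/3$ for $s\in S'$. If $0<h(s)<\infty$, then, as $C$ is clean, its sign at $s$ is the sign of $\tilde C$ at the midpoint of the gap of $s$. If $h(s)=0$, it is the sign of $\tilde C$ at $s$. If $h(s)=\infty$, it is the same for all clean curves.
\end{proof}

Finally, let $Z$ be a family of at least $R^t$ curves. A point $q$ is \emph{$(Z,t)$-near} $C\in Z$ if at most $4R^{-t}|Z|$ curves of $Z$ meet the closed vertical segment from $q$ to $C$. Looking at the farthest such $C$ on each side of $q$, we see that
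\begin{equation}\label{near}
\text{every point is $(Z,t)$-near at most $8R^{-t}|Z|$ curves.}
\end{equation}

\subsection{Crossing angles and Taylor approximation}

We first attach to each curve a number that bounds its crossing angles from below and its Taylor remainders from above.

\begin{prop}\label{start}
There are an interval $A$ of length $D>0$, a family $Z_0$ of $N_0\ge R^{-13}N$ curves of the configuration, and numbers $\sigma(C)\in[0,\infty]$ for $C\in Z_0$, with the following properties.
\begin{enumerate}
\item[(a)] For some set of incidences of $Z_0$ over $A$, the pin procedure with tolerances $\sigma(C)$ leaves $\Omega(N_0k)$ incidences free.
\item[(b)] The curves with $\sigma(C)<\infty$ fall into $R^{O(1)}$ \emph{types}, with $\sigma$ constant on each. For each type, each $x_0\in A$ and each $\nu\in\{2,3\}$, there is a semialgebraic $\nu$-parameter family of bounded complexity which, for every $C$ of that type, contains a function $\tilde C$ with
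$$|C(x)-\tilde C(x)|\le c_0\,\sigma(C)\,|x-x_0|^\nu/D^{\nu-1}\qquad(x\in A).$$
Here $c_0$ depends only on $w_0$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The interval.} Apply Lemma \ref{spread} with $K=R^3$. At least $N/2$ curves keep at least $k/2$ marked points, with $o(k)$ over each slab. Fix such a curve and put $L=\lceil6w_0\rceil$. Suppose that it has $n=\Omega(k)$ marked points over an interval $I$ with endpoints in the grid. Let $I'\subseteq I$ be a shortest interval with endpoints in the grid that carries at least $n/(10L)$ of them. Any shorter interval carries at most $n/(10L)+o(k)$ of them. So at least $n/2$ of them have abscissa at distance at least $L|I'|$ from $I'$.

Apply this to $[0,1]$ to get an interval $A'$, and then to $A'$ to get $A$. Put $D=|A|$ and
$$B_1=\{z\in A':\dist(z,A)\ge LD\},\qquad B_2=\{z\in[0,1]:\dist(z,A')\ge L|A'|\}.$$
The curve has $\Omega(k)$ marked points over each of $A,B_1,B_2$. There are $O(R^{12})$ possible pairs $(A',A)$, and we let $Z_0$ consist of the curves giving the most popular one.

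\emph{The tolerances.} Put $\rho=R^{\lceil17/\gamma\rceil}$. Take $\Gamma\subseteq Z_0$ at random as above, and set
$$\psi(q)=\frac{h(q)}{6\dist(x_q,A)}\qquad\text{for $q$ over $B_1\cup B_2$.}$$
For $i=1,2$, list the points of $P$ over $B_i$ by decreasing $\psi$, and cut the list into at most $\rho$ consecutive \emph{groups} of size at most $\lceil m/\rho\rceil$. Let $\mathcal Q$ consist of the unions of dyadic runs of groups, in either list. Take the sample $S$ of Lemma \ref{win} for the uniform measure on $P$, and fix $\Gamma$ and $S$ so that Lemma \ref{win}(b) and \eqref{clean} hold.

Take a $\rho^{50}$-grid. Let $\sigma_i(C)$ be the minimum of $\psi(z,C(z))$ over the grid abscissas $z\in B_i$, and put $\sigma(C)=\max(\sigma_1(C),\sigma_2(C))$. The function $\psi(x,C(x))$ has $O(\rho^4)$ intervals of monotonicity on $B_i$. So it is at least $\sigma_i(C)$ on $B_i$ outside $O(\rho^4)$ slabs. By Lemma \ref{spread}, all but $o(N_0)$ curves of $Z_0$ therefore have, for both $i$, $\Omega(k)$ marked points $q$ over $B_i$ with $\psi(q)\ge\sigma_i(C)$.

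\emph{Proof of (a).} Run the pin procedure at every point over $A$, on the incidences of $Z_0$, and suppose that at least half of them are captured. Then, for one value of $i$, there are $\Omega(N_0)$ clean curves that have $\Omega(k)$ captured incidences and $\Omega(k)$ marked points $q$ over $B_i$ with $\psi(q)\ge\sigma(C)$.

We give each of these curves a label. The points over $B_i$ with $\psi\ge\sigma(C)$ form a union of $O(\log\rho)$ members of $\mathcal Q$ and part of one more group. One of these pieces contains $R^{-o(1)}k$ marked points of $C$. If it is the partial group, that group is the label. If it is $Q\in\mathcal Q$, let $W$ be the window assigned to the abscissas of these points. The label is then $(Q,W)$ together with the pattern of $C$ on the list $S_{Q,W}$ of points of $S\cap Q$ over $W$. There are at most $\rho^7\le R^{10M}$ labels.

For a label $\Lambda$, let $N_\Lambda$ be the number of its curves, and $m_\Lambda$ the number of points at which they have captured incidences. Lemmas \ref{win}(b) and \ref{ext} give $N_\Lambda\le R^2\rho^{-d}N$. Lemma \ref{ext} also gives $N_\Lambda\le R^2(m_\Lambda/m+R^{-10M})^dN$. Hence
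\begin{equation}\label{label}
N_\Lambda\le R^2\rho^{1-d}\,(m_\Lambda/m+R^{-10M})\,N.
\end{equation}
For $p$ over $A$ and $s$ over $B_i$ we have $|x_s-x_p|\le2\dist(x_s,A)$. So Lemma \ref{pin} applies to $S_{Q,W}$, and the number of labels of captured incidences at $p$ is at most
$$\rho+\sum_{Q,W}O\big(R^\theta(|S_{Q,W}|+1)^2\big)\le R^{\theta+o(1)}\rho^2.$$
Here we used that there are at most $R^{o(1)}\rho^2$ pairs $(Q,W)$, and that each sample point belongs to at most $R^{o(1)}$ of the lists $S_{Q,W}$. Thus $\sum m_\Lambda\le R\rho^2m$. Summing \eqref{label} gives $N_0=O(R^3\rho^{-\gamma}N)=O(R^{-14}N)$, a contradiction.

\emph{Proof of (b).} If $\sigma=\sigma(C)$ is finite, there are grid abscissas $z_i\in B_i$, and values $y_i$ taken at $z_i$ by curves of $\Gamma$, such that
\begin{equation}\label{gates}
|C(z_i)-y_i|\le6\sigma\dist(z_i,A)\qquad(i=1,2).
\end{equation}
The type of $C$ is $(z_1,y_1,z_2,y_2,\sigma)$, and there are $\rho^{O(1)}$ types. Fix one, and consider all members of $\F$ satisfying \eqref{gates}. For each Taylor polynomial of degree less than $\nu$ at $x_0$ that occurs among them, choose one such member semialgebraically. This is the $\nu$-parameter family. Let $\tilde C$ be the member chosen for the Taylor polynomial of $C$.

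Write $g=C-\tilde C$ and $g''(x)=w(x)(\alpha+\beta(x-x_0))$. Since $g(x_0)=g'(x_0)=0$, integrating twice gives
$$g(x_0+s)=s^2\omega(s)\big(\alpha+\beta s\vartheta(s)\big),\qquad \tfrac12\le\omega(s)\le\tfrac{w_0}2,\quad \tfrac1{3w_0}\le\vartheta(s)\le1.$$
Put $s_i=z_i-x_0$ and $u_i=s_i\vartheta(s_i)$. As $|s_2|\ge L|s_1|$ and $|s_1|\ge D$, we have $|u_2|\ge2|u_1|$ and $|u_2|\ge2D$. By \eqref{gates}, $|\alpha+\beta u_i|\le24\sigma/D$ for both $i$. Therefore $|\beta|\le48\sigma/D^2$ and $|\alpha|\le72\sigma/D$. If $\nu=3$, then moreover $\alpha=0$. Both estimates follow.
\end{proof}

\subsection{Nested classes of curves}

For each stage $j=0,\dots,M$ we construct disjoint subfamilies of $Z_0$, called \emph{classes}. Each class $Z$ has point sets $P_Z\subseteq U_Z$ and a set of \emph{live} incidences $(C,p)$ with $C\in Z$ and $p\in P_Z$. A class of stage $j+1$, its point sets and its live incidences are contained in those of a parent class of stage $j$. The purpose of the larger set $U_Z$ is to contain all points of $P$ in the strips that we build later. We maintain the following conditions, for real numbers $\ell_j$ with $\ell_0=0$ and $\ell_{j+1}\ge\ell_j+1$.
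\begin{enumerate}
\item[(C1)] There are at least $R^{-o(1)}N_0k$ live incidences and at most $R^{7j}$ classes. Every class has at least $R^M$ curves.
\item[(C2)] $|U_Z|\le R^{-j}m$ and $|P_Z|\le R^{-\ell_j}m$.
\item[(C3)] If $j\ge1$, then $|P_Z|\ge R^{-\ell_j}m/2$, and each point is in at most $4R^{\ell_j}k|Z|/m$ live incidences of $Z$.
\end{enumerate}
At stage $0$ the only class is $Z_0$. Both of its point sets consist of all points of $P$ over $A$, and its live incidences are the free ones from Proposition \ref{start}(a). Step $j$ leads from stage $j$ to stage $j+1$ as follows.

\medskip\noindent\emph{Sampling.} Discard the live incidences of curves having less than half the average number over $Z_0$, and the classes left with none. For each remaining class $Z$, put $\rho=4R$, and let $\mu$ be the average of the uniform measures on $U_Z$ and $P_Z$. Its atoms are at most $R^{o(1)}/k$. Take $\Gamma_Z\subseteq Z$ at random, with gap function $h_Z$. Let $\mathcal Q$ consist of the superlevel sets of $h_Z$ in $P$, and take the sample $S$ of Lemma \ref{win}. We fix these choices so that Lemma \ref{win}(b), \eqref{clean} and the following condition hold, as Markov's inequality allows.
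\begin{enumerate}
\item[(C4)] For every ancestor $Z^-$ of $Z$ and every integer $1\le t\le M$, the number of points of $P_{Z^-}$ that are $(Z^-,t)$-near some curve of $\Gamma_Z$ is at most $R^3$ times the average, over $C\in Z$, of the number that are $(Z^-,t)$-near $C$.
\end{enumerate}

\noindent\emph{Good and bad steps.} For each $Z$ and $p\in P_Z$, run the pin procedure on the live incidences of $Z$ at $p$, with tolerance
\begin{equation}\label{tol}
\sigma_Z(p)=h_Z(p)/(3D).
\end{equation}
Step $j$ is \emph{good} if at least half of all live incidences are free, and then we keep only the free ones. Otherwise it is \emph{bad}, and we keep only the captured ones. Discard the incidences of unclean curves, and again those of curves with less than half the average. This leaves $R^{-o(1)}N_0$ curves with $R^{-o(1)}k$ live points each.

\medskip\noindent\emph{Labels.} Fix $Z$ and order $S=(s_1,s_2,\dots)$ by decreasing $h_Z$. Let $i(p)$ be the number of sample points $s$ with $h_Z(s)\ge h_Z(p)$. Let $n_i(C)$ be the number of curves of $Z$ having the same pattern as $C$ on $s_1,\dots,s_i$. For a live incidence $(C,p)$, let $i^+$ be the largest $i$ with
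$$\lfloor\log_2n_i(C)\rfloor=\lfloor\log_2n_{i(p)}(C)\rfloor.$$
Let $i^*$ be the integer in $[i(p),i^+]$ divisible by the highest power of two, with $i^*=0$ if $i(p)=0$. The label of $(C,p)$ is $i^*$ together with the pattern of $C$ on $s_1,\dots,s_{i^*}$.

This definition has two consequences. First, $i^*$ is obtained by rounding $i^+$ down to a multiple of a power of two, and $i^+$ takes $O(\log m)$ values for a given $C$. So each curve has $O(\log^2m)$ labels. Second, $i^*$ is also obtained by rounding $i(p)$ up, and $n_{i^*}(C)>n_{i(p)}(C)/2$. At most one extension of a pattern can be shared by more than half of its curves. Hence
\begin{equation}\label{few}
\text{$p$ and the pattern on $s_1,\dots,s_{i(p)}$ leave $O(\log m)$ choices for the label.}
\end{equation}

\noindent\emph{New classes.} On each curve keep only the live points with its most frequent label, and assign a window to their abscissas. Sort the curves of $Z$ by label and window. This gives at most $R^7$ subfamilies, and we discard those with fewer than $100R^M$ curves. In a subfamily with index $i^*$, all live points lie in
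$$Q=\{q:h_Z(q)>h_Z(s_{i^*+1})\},$$
where the condition is void if $i^*=|S|$. All its curves have the same pattern on $S\cap Q$. Lemma \ref{win}(b) gives a family $Z'$, which is a new class, and an interval $I_{Z'}$. Write $Q_{Z'}=Q$, and keep the live incidences of $Z'$ over $I_{Z'}$. Let $U_{Z'}$ consist of the points of $U_Z\cap Q_{Z'}$ over $I_{Z'}$ that lie on or between curves of $Z'$. Then
$$|U_{Z'}|\le|U_Z|/(2R),\qquad |U_{Z'}\cap P_Z|\le|P_Z|/(2R).$$
Group the points dyadically by their number of live incidences with $Z'$. Let $P_{Z'}$ be the group carrying the most, and keep only its incidences. Finally, group the new classes dyadically by $|P_{Z'}|$ and keep the group with the most live incidences. This defines $\ell_{j+1}\ge\ell_j+1$, and (C1)--(C3) hold at stage $j+1$.

\medskip
Let $g_j$ be the number of good steps before stage $j$, and put $\Delta_j=\ell_j-j$. The numbers $\Delta_j$ are nonnegative and nondecreasing.

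\begin{lemma}\label{good}
We have $g_j\ge\gamma\ell_j+2\Delta_j-O(1)$. Consequently $3\Delta_j\le(1-\gamma)\ell_j+O(1)$.
\end{lemma}

\begin{proof}
Fix $Z$ and $p\in P_Z$. The curves through $p$ form a three-parameter family, so they have at most $R^{3+o(1)}$ patterns on $s_1,\dots,s_{i(p)}$. In a bad step, Lemma \ref{pin} and \eqref{tol} improve this to $R^{2+\theta+o(1)}$ for the incidences kept. By \eqref{few} and the small overlap of the windows, the same bounds hold for the number of children $Z'$ with $p\in P_{Z'}$. Therefore $\sum_Z|P_Z|\le R^{2j+g_j+2}m$ at stage $j$, and by (C3) there are at most $2R^{\ell_j+2j+g_j+2}$ classes.

At least $R^{-14}N$ curves have $k/R$ or more live points. By Lemma \ref{ext}, a class contains at most $R^{11-d\min(\ell_j,10M)}N$ of them. As there are at most $R^{7M}$ classes, we get $\ell_j<10M$, and then
$$d\ell_j\le\ell_j+2j+g_j+O(1).$$
This is the first claim. The second follows from $g_j\le j=\ell_j-\Delta_j$.
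\end{proof}

\begin{lemma}\label{choice}
There are good steps $j_1\le j_2$ and an integer $t\in[\eps M/100,M]$ such that $j_1\ge t/2$ and
$$\ell_{j_1}\le t-4,\qquad \ell_{j_2}-\ell_{j_1}\le t-4,\qquad j_1+\gamma j_2\ge(3\gamma-\eps/2)t.$$
\end{lemma}

\begin{proof}
Let $G$ be the union of the disjoint intervals $[\ell_j,\ell_j+1)$ over the good steps $j$. By Lemma \ref{good}, $G\cap[0,s]$ has measure at least $\gamma s-O(1)$ for $s<M$. Put $T=M/3$.

Suppose first that $\gamma>1/2+\eps/10$. Then $G\cap\frac12G\cap[0,T]$ has measure at least $\eps T/5-O(1)$, so it contains some $\tau\ge\eps T/10$. Let $j_1$ and $j_2$ be the good steps whose intervals contain $\tau$ and $2\tau$. Lemma \ref{good} gives $j\ge(2+\gamma)\ell_j/3-O(1)$, so
$$j_1+\gamma j_2\ge\tfrac13(2+\gamma)(1+2\gamma)\tau-O(1)\ge3\gamma\tau-O(1).$$

Now let $\gamma\le1/2+\eps/10$. Choose a good step $j_1$ with $\tau=\ell_{j_1}\in[\gamma T/2,T]$, and let $j_2$ be the last good step with $\ell_{j_2}\le2\tau$. Lemma \ref{good}, at the first stage with $\ell_j>2\tau$, gives $j_2\ge2\gamma\tau+2\Delta_{j_1}-O(1)$. Hence
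$$j_1+\gamma j_2-3\gamma\tau\ge(1-2\gamma)\big((1-\gamma)\tau-\Delta_{j_1}\big)-O(1)\ge-\eps\tau/5-O(1),$$
because the second factor lies between $-O(1)$ and $\tau$.

In both cases $j_1\ge2\tau/3-O(1)$, and $t=\lceil\tau\rceil+5$ works when $M$ is large.
\end{proof}

\subsection{Strips with few points}

Fix $j_1,j_2,t$ as in Lemma \ref{choice}. An \emph{arc} $(C,I)$ is the part of a curve $C$ over an interval $I\subseteq A$.

\begin{prop}\label{strips}
There is a collection of at most $R^{t+o(1)}N_0$ arcs of curves of $Z_0$, disjoint on each curve, which carry at most $R^{-t}k$ marked points each and at least $R^{-o(1)}N_0k$ in total, and which have the following property. For each arc $(C,I)$ we have $\sigma(C)<\infty$, and for $\nu=2,3$ one of the two closed strips over $I$ between
$$C\qquad\text{and}\qquad C\pm2c_0\sigma(C)|I|^\nu/D^{\nu-1}$$
contains at most $R^{2-2t-j_{\nu-1}}m$ points of $P$.
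\end{prop}

\begin{proof}
\emph{Blocks.} For every $C\in Z_0$ choose $O(R^t)$ abscissas, called cuts, so that strictly between consecutive cuts $C$ has at most $R^{-t}k$ marked points, and meets at most $R^{-t}|Z|$ other curves of each class $Z\ni C$. This is possible since two curves meet at most three times. Cut also at the endpoints of $A$. For each class $Z'\ni C$ with parent $Z$, cut at the endpoints of $I_{Z'}$, where $C$ meets a curve of $\Gamma_Z$, and where $C$ enters or leaves the planar set $Q_{Z'}$. These are $O(R^4)$ further cuts.

List the distinct abscissas of $P$ in increasing order, and call the convex hull of a dyadic run of this list a \emph{block}. The abscissas strictly between two consecutive cuts of $C$ split into $O(\log m)$ blocks. These are the \emph{blocks of $C$}, and there are at most $R^{t+o(1)}$ of them. They have the following property.
\begin{enumerate}
\item[($*$)] Let $(C,p)$ and $(C^*,p)$ be live incidences of a class $Z$, and let $J\ni x_p$ be a block of both curves. Then each vertical segment between $C$ and $C^*$ over $J$ meets at most $4R^{-t}|Z|$ curves of $Z$, and every point of $P$ on it belongs to $U_Z$.
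\end{enumerate}
Indeed, both curves pass through $p$, so any curve meeting the segment meets $C$ or $C^*$ over $J$. This gives the first claim. For the second, let $Z'$ be $Z$ or an ancestor of $Z$, other than $Z_0$. We have $p\in U_{Z'}$, so the cuts ensure that $J\subseteq I_{Z'}$ and that $C$ stays in $Q_{Z'}$ over $J$. No sample curve of the parent of $Z'$ meets the segment. So the segment lies in one gap, and hence in $Q_{Z'}$. It also lies between two curves of $Z'$. Since $J\subseteq A$, the claim follows by induction on the stage.

\emph{Deleting exceptional incidences.} Consider the live incidences of stage $M$. Each was free in three pin procedures: that of Proposition \ref{start} and those of steps $j_1$ and $j_2$. A \emph{peer} of $(C,p)$ in such a procedure is a free incidence $(C^*,p)$ of the same class whose tolerance is at least that of $(C,p)$, and whose curve has the same block at $x_p$ as $C$. Let $Z_1$ and $Z_2$ be the classes of $C$ at stages $j_1$ and $j_2$. We delete $(C,p)$ in each of the following cases.
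\begin{enumerate}
\item The abscissa $x_p$ is a cut of $C$. This deletes $O(R^tN_0)$ incidences.
\item In one of the three procedures, $(C,p)$ has fewer than $2R^{-\theta}n_p$ peers. Only $O(\log m)$ blocks contain $x_p$. Sorting by tolerance for each block shows that this deletes $O(R^{-\theta}N_0k\log m)$ incidences.
\item The point $p$ is $(Z_0,t)$-near a curve of $\Gamma_{Z_1}$, or $j_1<j_2$ and $p$ is $(Z_1,t)$-near a curve of $\Gamma_{Z_2}$. For the relevant stages $j<j'$, conditions (C2)--(C4) and \eqref{near} bound the number of such incidences by
$$\frac{4R^{\ell_{j'}}k}m\cdot R^3\cdot 8R^{-t}N_0\cdot R^{-\ell_j}m\le\frac{32N_0k}R .$$
\item For $i=1$ or $2$, more than $R^{2-2t-j_i}m$ points of $U_{Z_i}$ over the block of $C$ at $x_p$ are $(Z_i,t)$-near $C$. By (C2) and \eqref{near}, this concerns $O(R^{t-2}N_0)$ pairs of a curve and a block, hence $O(R^{-2}N_0k)$ incidences.
\end{enumerate}
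Thus $R^{-o(1)}N_0k$ incidences survive. Let $(C,p)$ be one of them, with tolerance $\sigma$ in one of the three procedures. For $x\ne x_p$, the pin $(x,C(x))$ captures at most $R^{-\theta}n_p$ free incidences. Therefore
\begin{equation}\label{peer}
|C^*(x)-C(x)|>\sigma|x-x_p|\quad\text{for at least half of the peers $(C^*,p)$.}
\end{equation}
In particular, all three tolerances are finite.

\emph{Three factors of $\delta$.} Take a block of $C$ with at least two surviving points. The other blocks carry at most $R^{t+o(1)}N_0$ surviving incidences in total. Let $p$ and $q$ be the two outermost surviving points, in either order, and put $\delta=|x_p-x_q|\le D$.

By \eqref{peer} for the first procedure, $(C,p)$ has a peer whose vertical distance from $q$ exceeds $\sigma(C)\delta$. If a curve of $\Gamma_{Z_1}$ met the segment from $q$ to this peer, then by ($*$) the point $q$ would be $(Z_0,t)$-near that curve. Rule 3 excludes this. So $h_{Z_1}(q)\ge\sigma(C)\delta$, and the same holds for $p$. By \eqref{tol},
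\begin{equation}\label{link1}
\sigma_{Z_1}(p),\ \sigma_{Z_1}(q)\ge\sigma(C)\,\frac{\delta}{3D}.
\end{equation}
If $j_1<j_2$, the same argument with the procedure of step $j_1$ and the sample $\Gamma_{Z_2}$ gives
\begin{equation}\label{link2}
\sigma_{Z_2}(p),\ \sigma_{Z_2}(q)\ge\sigma(C)\,\frac{\delta^2}{9D^2}.
\end{equation}
If $j_1=j_2$, then \eqref{link2} follows directly from \eqref{link1}.

Name $p$ and $q$ so that at least half of the surviving points of the block lie over the closed half $I$ of the interval between $x_p$ and $x_q$ that contains $x_q$. Do the following for $i=1$ and then for $i=2$. By \eqref{peer} and averaging, some peer $(C^*,p)$ of step $j_i$ satisfies
$$|C^*(x)-C(x)|>\sigma_{Z_i}(p)\,\delta/2$$
at the abscissas of at least half of the surviving points over $I$. This inequality defines $O(1)$ subintervals of $I$, and we replace $I$ by the one carrying the most surviving points. On it, $C^*$ stays on one side of $C$, at distance at least $\sigma(C)\delta^{i+1}/(18D^i)$ by \eqref{link1} and \eqref{link2}. By ($*$) and rule 4, at most $R^{2-2t-j_i}m$ points of $P$ lie on or between the two curves over $I$.

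Finally, divide $I$ into a constant number of equal parts, so short that $2c_0|I'|^\nu\le\delta^\nu/18$ for each part $I'$ and $\nu=2,3$. These parts give the required arcs.
\end{proof}

\subsection{Counting the boxes}

\begin{proof}[Proof of Theorem \ref{rich}]
Take a polynomial partition of $P$ with $s=R^t$. Discard the curves lying in its zero set, and cut the other arcs of Proposition \ref{strips} where they meet the zero set. The strip property passes to subarcs. Discard the arcs with fewer than $R^{-t-1}k$ marked points. At least $R^{t-o(1)}N_0$ arcs remain.

Sort these arcs into \emph{boxes} by their cell and the type of their curve. There are at most $R^{2t+O(1)}$ boxes, and the marked points of each box lie in a set $V\subseteq P$ of size $R^{-2t}m$. Here and below we enlarge $V$ if necessary and ignore rounding.

We refine the boxes twice: first with $\nu=2$ and $\rho=R^{j_1-3}$, and then with $\nu=3$ and $\rho=R^{j_2-j_1}$. Each refinement divides $|V|$ by $\rho$. Consider a box, and apply Lemma \ref{win} with $\mu$ uniform on $V$ and $\mathcal Q=\{P\}$. In both rounds, the strip of order $\nu$ of an arc has $\mu$-measure at most $1/(R\rho)$. So we can choose $S$ such that Lemma \ref{win}(b) holds and at least half of the arcs have no sample point in this strip. Keep these arcs, and assign windows to the abscissas of their marked points.

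Let $W$ be a long window, $S_W$ the part of $S$ over it, and $x_0\in W$. Every arc $(C,I)$ with this window has $W\subseteq I$, so these arcs lie on distinct curves. They have the same type, so the number $v=c_0\sigma(C)|W|^\nu/D^{\nu-1}$ is the same for all of them. The function $\tilde C$ of Proposition \ref{start}(b) satisfies $|C-\tilde C|\le v$ on $W$. Hence one of the functions $\tilde C\pm v$ runs inside the sample-free strip over $W$, and it has the same pattern as $C$ on $S_W$. So these arcs have only $O((|S_W|+1)^\nu)$ patterns on $S_W$.

Sort the arcs of the box by window and, for long windows, by this pattern. The number of parts is at most
$$\sum_WO\big((|S_W|+1)^\nu\big)\le R^{o(1)}\rho^\nu.$$
Discard the parts with at most two arcs. Over all boxes this removes at most $R^{6M}$ arcs, a negligible number. In each other part, Lemma \ref{win}(b) selects a constant fraction of the arcs, and a fraction $R^{-o(1)}$ of the marked points of each, all lying in a set of $|V|/\rho$ points. These selections are the new boxes.

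After both rounds there are at most $R^{2t+2j_1+3(j_2-j_1)+O(1)}$ boxes, each with at most $R^{3-2t-j_2}m$ points. They contain at least $R^{t-O(1)}N$ arcs, each with at least $R^{-t-2}k$ marked points. So they contain at least $R^{-O(1)}Nk$ incidences. On the other hand, by Lemma \ref{ext} each box contains at most $R^{-d(2t+j_2)+(e-1)t+O(1)}Nk$ incidences. Substituting $d=3+\gamma$ and $e-1=4+5\gamma-\eps$, we obtain
\begin{align*}
0&\le2t+3j_2-j_1-d(2t+j_2)+(e-1)t+O(1)\\
&=(3\gamma-\eps)t-j_1-\gamma j_2+O(1)\ \le\ -\eps t/2+O(1),
\end{align*}
where the last step is Lemma \ref{choice}. Since $t\ge\eps M/100$ and the term $O(1)$ does not depend on $M$, this is a contradiction for large $M$.
\end{proof}

\section{Discussion and open problems}

The exponent $10$ in Theorem \ref{rich} is best possible, by the grid construction of Elekes \cite{El}. Take the points $\{1,\dots,k\}\times\{0,\dots,4Lk^3\}$ and the polynomials $\sum_{i=0}^3c_ix^i$ with integer coefficients $0\le c_i<Lk^{3-i}$, and rescale $x$ into $[0,1]$. There are $m=\Theta(Lk^4)$ points and $L^4k^6=\Theta(m^4/k^{10})$ curves, each containing $k$ of the points. For $L=k$ we get $\Theta(m^2)$ curves and $\Theta(m^{11/5})$ incidences. So the exponent in Corollary \ref{inc} is sharp as well.

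We have not determined the order of magnitude of $f(n)$. The lower bound is still $\Omega(n^2)$, and we could not answer the following question in either direction.

\begin{problem}
Is $f(n)=O(n^{2+\eps})$ for every $\eps>0$?
\end{problem}

By the example above, no incidence bound valid for all cubic-like families can give an exponent below $11/5$. Further progress has to use more about the curves \eqref{area}, for instance that they are indexed by pairs of the very points being counted.

For polynomials of degree less than $s$, the same construction gives $\Omega(m^s/k^{s(s+1)/2})$ rich curves. This suggests an extension of Theorem \ref{rich}.

\begin{problem}
Consider an $s$-parameter algebraic family of irreducible plane curves of bounded degree. If $k$ exceeds a suitable constant and $k\le m^{1/s}$, is the number of curves containing $k$ of $m$ given points $O(m^{s+\eps}/k^{s(s+1)/2})$?
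\end{problem}

\end{document}
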